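\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bohr}{\mathrm{Bohr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of quasipolynomial bounds for $k$-configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Distinct integers $x_1,\ldots,x_k$ generate a \emph{$k$-configuration} in a set $A$ if $\frac{x_i+x_j}{2}\in A$ whenever $1\leq i\leq j\leq k$. Beker proved that every $A\subseteq[N]$ of density at least $\alpha$ contains one as soon as $N\geq\exp(Ck^{68}\log(2/\alpha)^{16})$. We give a short proof, which needs only $N\geq\exp(Ck^{35}\log(2/\alpha)^{12})$. The sparse graph counting lemma and the case analysis following it are replaced by an elementary lemma on intersections of independent random sets. We quote only the almost-periodicity theorem of Schoen and Sisask and two basic facts about Bohr sets.
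\end{abstract}

\section{Introduction}\label{sec:intro}

The patterns studied in this paper arise from a problem of Erd\H{o}s and Moser \cite{erdos}. Let $\phi(n)$ be the largest integer such that every set $A$ of $n$ integers has a subset of size $\phi(n)$ in which no two distinct elements have their sum in $A$. How fast does $\phi$ grow? Choi \cite{choi} showed that $\phi(n)\geq\log_2n$, and Ruzsa \cite{ruzsa} that $\phi(n)\leq\exp(O(\sqrt{\log n}))$. Sudakov, Szemer\'edi and Vu \cite{ssv} proved that $\phi(n)/\log n\to\infty$, and Sanders \cite{sanders} obtained $\phi(n)\geq(\log n)^{1+\Omega(1)}$.

The argument of \cite{ssv} leads to the following question of Roth type. Work in $\mathbb{Q}$ or in a finite abelian group of odd order. The \emph{$k$-configuration} generated by $x_1,\ldots,x_k$ consists of the elements $\frac{x_i+x_j}{2}$ with $1\leq i\leq j\leq k$, and it is \emph{non-degenerate} if the generators are distinct. How large must $N$ be for every subset of $[N]$ of density at least $\alpha$ to contain a non-degenerate $k$-configuration?

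Dousse \cite{dousse} gave a threshold doubly exponential in $(2/\alpha)^{O(k^2)}$, and Shao \cite{shao} removed one exponential. For $k=2$, the case of three-term progressions, Kelley and Meka \cite{km} reached $\exp(O(\log(2/\alpha)^{12}))$; see also \cite{bs}. Filmus, Hatami, Hosseini and Kelman \cite{fhhk} carried their method over to binary systems of linear forms by means of a sparse graph counting lemma. Beker \cite[Theorem 1.1]{beker} sharpened that lemma and combined it with further Kelley--Meka arguments to obtain the threshold
\[\exp(O(k^{68}\log(2/\alpha)^{16})).\]
Zhi \cite{zhi} refined Beker's proof by accounting separately for the cost of each of its cases. With $L=\log(2/\alpha)$ and $\Lambda=L+\log(2k)$, the resulting threshold is
\[\exp(O(k^{36}L^6\Lambda^6+k^{34}L^8\Lambda^5+k^{32}L^{14}\Lambda+k^{30}L^{16})).\]
Quasipolynomial bounds for progressions of each fixed length have also been announced \cite{openai}, but the polynomial dependence on $k$ is essential in the present problem.

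Our purpose is to give a much shorter proof of Beker's theorem. It yields the following statement, which implies both of the displayed bounds.

\begin{theorem}\label{thm:main}
For some absolute constant $C>0$, the following is true for all $\alpha\in(0,1]$ and $k\geq2$. Whenever $N\geq\exp(Ck^{35}\log(2/\alpha)^{12})$, every $A\subseteq[N]$ with $|A|\geq\alpha N$ contains a non-degenerate $k$-configuration.
\end{theorem}

Used in the reduction of \cite[\S4]{beker}, which we do not repeat here, our bound gives $\phi(n)\geq(\log n)^{1+c}$ for every $c<\frac1{35}$ and all large $n$. The ranges in \cite{beker} and \cite{zhi} are $c<\frac1{68}$ and $c<\frac1{36}$. We have not tried to optimise the exponents.

The proofs in \cite{beker,zhi} count cliques in a graph whose vertex classes are pieces of $A$. The edge densities and degrees of this graph are not known in advance. Each possible irregularity, and each outcome of the counting lemma, must therefore be converted into a density increment. Three observations let us avoid this.
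\begin{itemize}
\item[(a)] Sifting bounds the high moments of $|(A-x)\cap T|$ for an \emph{arbitrary} set $T$. This bound can be iterated, with $T$ an intersection of other translates of $A$. The lower tail of such intersections is then controlled by one telescoping sum, with no induction over graphs and no passage from grid norms to dense rectangles.
\item[(b)] After an auxiliary random shift, the requirement that a generator itself lie in $A$ becomes one more independent translate in the intersection. No separate argument for edge densities or degrees is needed.
\item[(c)] We maximise the density of $A$ over \emph{all} regular Bohr sets within given bounds on rank and width. This family is invariant under multiplication by $2$, so we never have to keep track of frequency sets.
\end{itemize}

The underlying techniques are not new. Sifting, decoupling and the use of non-negative moments are due to Kelley and Meka \cite{km}. Sifting was set in Bohr sets by Bloom and Sisask \cite{bs}, and its two-set form is used in \cite{km,fhhk,beker}; our Proposition \ref{prop:sifting} is a counterpart of \cite[Proposition 3.4]{beker}. The Fourier-free form of decoupling and positivity goes back to Kelley, Lovett and Meka \cite{klm}, and appears in \cite{fhhk,zhi}. Our telescoping sum corresponds to the detaching of one edge at a time in \cite{fhhk}. Intersections of many translates were studied by Kelley--Meka methods, over finite fields, by Shkredov \cite{shkredov}. Finally, the choice of a translate that is dense on several Bohr sets at once is Bourgain's \cite{bourgain}, and we give each variable its own scale as in \cite{shao,fhhk,beker}.

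Section \ref{sec:intersection} contains the lemma on random sets, and Section \ref{sec:config} the proof of Theorem \ref{thm:main}. The results we quote are stated in Appendices \ref{app:ap} and \ref{app:bohr}.

\bigskip

\noindent\textbf{Notational conventions.} We write $[N]=\{1,\ldots,N\}$ and $\cL(\alpha)=\log(2/\alpha)$. Constants implied by $O(\cdot)$ and $\ll$ are absolute. Throughout, $G$ is a finite abelian group of odd order, and $2\cdot B=\{2b\mid b\in B\}$. For a finite non-empty set $Y$, the symbols $\E_{y\in Y}$ and $\Pp_{y\in Y}$ refer to the uniform distribution, and $\mu_Y(A)=|A\cap Y|/|Y|$ is the density of $A$ on $Y$. For a real random variable $\xi$ we put $\lVert\xi\rVert_p=(\E|\xi|^p)^{1/p}$.

\section{An intersection lemma for random sets}\label{sec:intersection}

In this section we prove our substitute for the graph counting lemma. It concerns independent random sets, each of which rarely meets a given set in much more than the expected proportion. The conclusion is that their intersection is rarely much \emph{smaller} than expected.

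\begin{lemma}\label{lm:intersection}
Let $k\geq2$, let $p$ be a positive even integer, and put $\eps=(256k)^{-2}$ and $q=p/\eps$. Let $\beta\in(0,1]$ and $r\in[k]$. Suppose that $R_1,\ldots,R_r$ are independent random subsets of a finite non-empty set $Y$ such that, for each $i$,
\begin{itemize}
\item[(i)] $\mu_Y(R_i)\geq\beta$ always;
\item[(ii)] $\lVert\mu_Y(R_i\cap T)\rVert_q\leq e^{3\eps}\beta\mu_Y(T)+\eps\beta^{2k}$ for every fixed $T\subseteq Y$.
\end{itemize}
Then $\Pp\bigl(\mu_Y(R_1\cap\ldots\cap R_r)<\beta^r/2\bigr)\leq2^{-p}$.
\end{lemma}

\begin{proof}
Write $\langle g,w\rangle=\E_{y\in Y}g(y)w(y)$, and let primes denote independent copies. If $g,w\colon Y\to\mathbb{R}$ are independent random functions and $s$ is a positive integer, then
\[\E\langle g,w\rangle^s=\E_{y_1,\ldots,y_s\in Y}\Bigl(\E_g\prod_{t=1}^sg(y_t)\Bigr)\Bigl(\E_w\prod_{t=1}^sw(y_t)\Bigr).\]
For $w=g'$ the right-hand side is a mean of squares. This observation and the Cauchy--Schwarz inequality give
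\begin{equation}\label{eq:moments}
\E\langle g,g'\rangle^s\geq0,\qquad \lVert\langle g,w\rangle\rVert_p^2\leq\lVert\langle g,g'\rangle\rVert_p\,\lVert\langle w,w'\rangle\rVert_p.
\end{equation}

Next, the intersection $I$ of any $s$ of the $2r$ independent sets $R_1,R_1',\ldots,R_r,R_r'$ satisfies
\begin{equation}\label{eq:upper}
\lVert\mu_Y(I)\rVert_q\leq(e^{4\eps}\beta)^s.
\end{equation}
For $s=0$ we have $I=Y$ and this is trivial. For $1\leq s\leq 2r$, condition on the intersection $T$ of $s-1$ of the sets and apply (ii) to the remaining one. By the triangle inequality and induction,
\[\lVert\mu_Y(I)\rVert_q\leq e^{3\eps}\beta\lVert\mu_Y(T)\rVert_q+\eps\beta^{2k}\leq(e^{3\eps}+\eps)e^{4\eps(s-1)}\beta^s\leq(e^{4\eps}\beta)^s.\]

Now put $u_i=1_{R_i}/\mu_Y(R_i)$, $g_i=u_i-1$ and $w_i=u_1\cdots u_{i-1}$, with $w_1=1$. By (i) and \eqref{eq:upper},
\[\lVert\langle u_i,u_i'\rangle\rVert_q\leq e^{8\eps},\qquad\lVert\langle w_i,w_i'\rangle\rVert_p\leq\lVert\langle w_i,w_i'\rangle\rVert_q\leq e^{8k\eps}.\]
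Since $u_i$ and $u_i'$ have mean $1$ on $Y$, the variable $\xi=\langle g_i,g_i'\rangle$ equals $\langle u_i,u_i'\rangle-1$. Its moments are non-negative by \eqref{eq:moments}, so we may keep a single term of the binomial expansion of $\E(1+\xi)^q$:
\[\eps^{-p}\E\xi^p=(q/p)^p\E\xi^p\leq\binom qp\E\xi^p\leq\E(1+\xi)^q\leq e^{8\eps q}=e^{8p}.\]
Thus $\lVert\xi\rVert_p\leq e^8\eps$. As $g_i$ and $w_i$ are independent, \eqref{eq:moments} now yields
\[\lVert\langle g_i,w_i\rangle\rVert_p\leq e^{4+4k\eps}\sqrt{\eps}\leq64\sqrt{\eps}=\frac1{4k}.\]
Finally, let $Z=\E_{y\in Y}u_1(y)\cdots u_r(y)$. Telescoping gives $Z-1=\sum_{i=1}^r\langle g_i,w_i\rangle$, so $\lVert Z-1\rVert_p\leq\frac14$. By Markov's inequality, $\Pp(Z<\frac12)\leq2^{-p}$. The lemma follows because $\mu_Y(R_1\cap\ldots\cap R_r)\geq\beta^rZ$.
\end{proof}

\section{Bounds for sets free of \texorpdfstring{$k$}{k}-configurations}\label{sec:config}

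We prove Theorem \ref{thm:main} in the following form, which also counts the configurations.

\begin{theorem}\label{thm:groups}
Let $k\geq2$, and let $A$ have density $\alpha>0$ in a finite abelian group $G$ of odd order. Then at least $\exp(-O(k^{36}\cL(\alpha)^{12}))|G|^k$ tuples in $G^k$ generate a $k$-configuration contained in $A$. If all these configurations are degenerate, then $|G|\leq\exp(O(k^{35}\cL(\alpha)^{12}))$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:groups}]
The image of $A$ in $\mathbb{Z}/(2N+1)\mathbb{Z}$ has density at least $\alpha/3$, and $\cL(\alpha/3)\ll\cL(\alpha)$. If $C$ is large enough, we therefore find distinct $a_1,\ldots,a_k\in A$ and elements $a_{ij}\in A$ with $a_i+a_j\equiv2a_{ij}\pmod{2N+1}$. Both sides lie in $[2N]$, so they are equal.
\end{proof}

\noindent\textbf{Outline of the argument.} We look for $x_1,\ldots,x_k$ with $x_i+x_j\in A$ for all $i\leq j$; the generators are then $2x_1,\ldots,2x_k$. Put $A_0=\{y\mid 2y\in A\}$. Once $x_1,\ldots,x_{j-1}$ have been chosen, the admissible values of $x_j$ form the set
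\[A_0\cap(A-x_1)\cap\ldots\cap(A-x_{j-1}).\]
For independent uniform $x_0,x_1,\ldots,x_{j-1}\in G$, its size has the same distribution as that of
\[(A_0-x_0)\cap(A-x_1)\cap\ldots\cap(A-x_{j-1}),\]
which is an intersection of independent random sets. Suppose that $G$ is a vector space and that $A$ has no density increment on an affine subspace of small codimension. Then neither has $A_0$, and sifting supplies hypothesis (ii) of Lemma \ref{lm:intersection}. So all but a proportion $2^{-p}$ of the tuples have many extensions, and $p$ of order $k^2\cL(\alpha)$ makes the exceptions negligible.

\bigskip

In a general group we use Bohr sets in place of subspaces; the terminology is in Appendix \ref{app:bohr}. For $d\geq1$ and $\rho\in(0,2]$, define
\[\Delta_A(d,\rho)=\max\{\mu_{z+P}(A)\mid z\in G,\ P\text{ a regular Bohr set of rank}\leq d\text{ and width}\geq\rho\}.\]
This is at least $\mu_G(A)$, since $G$ is a regular Bohr set of rank $1$ and width $2$. It is unchanged when $A$ is translated. The next proposition shows that it controls the moments in Lemma \ref{lm:intersection}.

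\begin{proposition}\label{prop:sifting}
Let $C_0$ be a sufficiently large absolute constant. Let $\eps,\theta\in(0,1)$, put $D=\lceil C_0\eps^{-2}\log^4(1/\theta)\rceil$, and let $q$ be an integer with $e^{\eps q}\geq4/\eps$. Let $X,Y\subseteq G$ be regular Bohr sets with the same frequency set, of rank $d$, where $12(d+D)\leq1/\theta$. Suppose that $X$ has width $\rho$ and $Y$ has width at least $\rho$. If $A\subseteq G$ satisfies $\Delta_A(d+D,\theta^{11}\rho)\leq\gamma$ and $x$ is uniform in $X$, then for every $T\subseteq Y$,
\[\lVert\mu_Y((A-x)\cap T)\rVert_q\leq e^{2\eps}\gamma\mu_Y(T)+9\theta^{1/q}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:groups} assuming Proposition \ref{prop:sifting}]
Write $L=\cL(\alpha)$. With $C_1\geq1$ to be fixed shortly, set
\begin{gather*}
\eps=(256k)^{-2},\qquad p=2\lceil C_1k^2L\rceil,\qquad q=p/\eps,\qquad m=\lceil8kL/\eps\rceil,\\
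\lambda=\tfrac18(\alpha/2)^k,\qquad\sigma=2^{-p},\qquad\theta=(\eps\lambda^2)^q,
\end{gather*}
and let $D$ be as in Proposition \ref{prop:sifting}. Then $\theta\leq2^{-q}\leq\sigma^{3k+6}$, and
\begin{equation}\label{eq:sizes}
m\ll k^3L,\qquad\log(1/\theta)\ll C_1k^5L^2,\qquad D\ll C_1^4k^{24}L^8.
\end{equation}
Since $1/\sigma\geq\exp(C_1k^2L)$, we can fix an absolute constant $C_1$ for which
\begin{equation}\label{eq:sigma}
12(1+mD)\leq1/\sigma,\qquad 12k\sigma\leq\eps\lambda^k.
\end{equation}
In particular, $e^{\eps q}\geq1/\sigma\geq4/\eps$.

\medskip
\noindent\emph{Step 1: choosing the Bohr sets.} The numbers $\gamma_n=\Delta_A(1+nD,\theta^{12n})$, $n\geq0$, are non-decreasing and lie in $[\alpha,1]$. There is an $n<m$ with
\[\gamma_n\geq\Bigl(1-\frac{\eps}{8k}\Bigr)\gamma_{n+1},\]
as otherwise $\gamma_0\leq e^{-m\eps/(8k)}\leq\alpha/2$. Put $\gamma=\gamma_{n+1}$ and $\beta=e^{-\eps}\gamma$. Then $\beta\geq\alpha/2$, so $\beta^k\geq8\lambda$.

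After translating $A$, we have $\mu_B(A)=\gamma_n$ for a regular Bohr set $B$ of rank $d\leq1+nD$ and width at least $\theta^{12n}$. Choose
\[B^{(0)}\subseteq B^{(1)}\subseteq\ldots\subseteq B^{(k+2)}=B\]
so that each set is a $\sigma$-narrowing of the next (Definition \ref{def:narrowing}). All have width at least $\sigma^{3k+6}\theta^{12n}\geq\theta^{12n+1}$. By Lemma \ref{lm:shift} and \eqref{eq:sigma}, every $h\colon G\to[0,1]$ satisfies
\begin{equation}\label{eq:shift}
\Bigl|\E_{y\in B^{(j)}}h(y+t)-\E_{y\in B^{(j)}}h(y)\Bigr|\leq\sigma\qquad\text{whenever }t\in B^{(i)}\text{ and }i<j.
\end{equation}

Let $P$ run over the $2k$ sets $B^{(j)}$ and $2\cdot B^{(j)}$ with $j\in[k]$. Each is a regular Bohr set of rank $d$ and width at least $\theta^{12n+1}$, so $\gamma-\mu_{z+P}(A)\geq0$ for all $z$. Each is also contained in $B^{(k+1)}$, so by \eqref{eq:shift} and \eqref{eq:sigma},
\[\E_{z\in B}\sum_P\bigl(\gamma-\mu_{z+P}(A)\bigr)\leq2k(\gamma-\gamma_n+\sigma)\leq\frac{\eps\gamma}4+2k\sigma\leq\frac{\eps\gamma}2-\sigma.\]
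Hence for some $z$ every term of the sum is at most $\eps\gamma/2-\sigma$. Replace $A$ by $A-z$, and then put $A_0=\{y\in G\mid2y\in A\}$. Since $1-\eps/2\geq e^{-\eps}$, we have
\begin{equation}\label{eq:dense}
\mu_{B^{(j)}}(A)\geq\beta+\sigma\quad\text{and}\quad\mu_{B^{(j)}}(A_0)\geq\beta+\sigma\qquad\text{for all }j\in[k].
\end{equation}
Moreover $\Delta_{A_0}\leq\Delta_A$, because multiplication by $2$ preserves rank, width and regularity.

\medskip
\noindent\emph{Step 2: almost every tuple has many extensions.} Let $x_i\in B^{(i)}$, $0\leq i\leq k$, be independent and uniform. Fix $j\in[k]$, write $Y=B^{(j)}$, and define
\[Z_j(x_1,\ldots,x_{j-1})=\E_{y\in Y}1_{A_0}(y)\prod_{i=1}^{j-1}1_A(x_i+y).\]
We apply Lemma \ref{lm:intersection} to the $j$ independent sets
\[R_0=(A_0-x_0)\cap Y,\qquad R_i=(A-x_i)\cap Y\quad(1\leq i<j).\]
Hypothesis (i) follows from \eqref{eq:shift} and \eqref{eq:dense}. For (ii), use Proposition \ref{prop:sifting} with $X=B^{(i)}$. It applies to both $A$ and $A_0$ with our value of $\gamma$, since $d+D\leq1+(n+1)D\leq1/(12\theta)$ and the width $\rho$ of $B^{(i)}$ satisfies $\theta^{11}\rho\geq\theta^{12(n+1)}$. Its conclusion gives (ii) because $e^{2\eps}\gamma=e^{3\eps}\beta$ and $9\theta^{1/q}=9\eps\lambda^2\leq\eps\beta^{2k}$.

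Consequently, with probability at least $1-\sigma$,
\[\E_{y\in Y}1_{A_0}(x_0+y)\prod_{i=1}^{j-1}1_A(x_i+y)\geq\beta^j/2\geq4\lambda.\]
On this event, shifting $y$ by $-x_0$ and using \eqref{eq:shift} gives
\[Z_j(x_1-x_0,\ldots,x_{j-1}-x_0)\geq4\lambda-\sigma\geq2\lambda.\]
Now condition on $x_0$ and shift $x_1,\ldots,x_{j-1}$ by $x_0$, one at a time. By \eqref{eq:shift}, each shift changes the probability of an event by at most $\sigma$. Therefore
\begin{equation}\label{eq:extend}
\Pp\bigl(Z_j(x_1,\ldots,x_{j-1})<2\lambda\bigr)\leq j\sigma\leq\lambda^k/2.
\end{equation}

\medskip
\noindent\emph{Step 3: counting.} Let $E_j$ be the event that $x_i+x_l\in A$ for all $1\leq i\leq l\leq j$, so that $\Pp(E_0)=1$. By \eqref{eq:extend},
\[\Pp(E_j)=\E\bigl[1_{E_{j-1}}Z_j(x_1,\ldots,x_{j-1})\bigr]\geq2\lambda\bigl(\Pp(E_{j-1})-\lambda^k/2\bigr),\]
and induction gives $\Pp(E_j)\geq\lambda^j$ for all $j\leq k$. On $E_k$, the elements $2x_1,\ldots,2x_k$ generate a $k$-configuration in $A$. There are thus at least $\lambda^k|B^{(0)}|^k$ generating tuples. By Lemma \ref{lm:bohr} and \eqref{eq:sizes},
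\begin{equation}\label{eq:bohrsize}
|B^{(0)}|\geq(\theta^{12m}/2\pi)^{1+mD}|G|\geq\exp(-O(k^{35}L^{12}))|G|,
\end{equation}
which gives the required count. If every configuration in $A$ is degenerate, then $E_k$ forces two of $x_1,\ldots,x_k$ to coincide, so $\lambda^k\leq k^2/|B^{(0)}|$. Together with \eqref{eq:bohrsize}, this gives the bound on $|G|$. Neither conclusion is affected by our having translated $A$.
\end{proof}

It remains to prove Proposition \ref{prop:sifting}. The idea is that the set of $x$ for which $(A-x)\cap T$ is too large cannot nearly fill a translate of a Bohr set. By almost-periodicity, it cannot contain nearly all sums from two dense sets either. Sifting amounts to averaging this statement over suitable pairs of sets.

\begin{proof}[Proof of Proposition \ref{prop:sifting}]
The hypotheses imply that $\theta\leq\eps/4$ and $d,D\leq1/(12\theta)$. Let $W$ be a $\theta$-narrowing of $X$, and let $W'$ be a $\theta$-narrowing of $W$. Put $\tau=\mu_Y(T)$ and
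\[f(x)=\E_{y\in Y}1_A(x+y)1_T(y)\quad(x\in G),\qquad S=\{x\in X+W\mid f(x)>e^{\eps}\gamma\tau\}.\]
Let $P$ be any regular Bohr set of rank at most $d+D$ and width at least $\theta^{11}\rho$. For every $z\in G$ we have $\E_{t\in P}f(z+t)=\E_{y\in Y}1_T(y)\mu_{z+y+P}(A)\leq\gamma\tau$. Markov's inequality gives
\begin{equation}\label{eq:notfull}
\mu_{z+P}(S)\leq e^{-\eps}\leq1-\eps/2.
\end{equation}

We claim that if $U\subseteq X$ and $V\subseteq W$ satisfy $\mu_X(U)\geq\theta$ and $\mu_W(V)\geq\theta$, then
\begin{equation}\label{eq:sums}
\Pp_{a\in U,\,b\in V}(a+b\in S)\leq1-\eps/4.
\end{equation}
We may assume that $S$ is non-empty. With $K=2/\theta$, Lemma \ref{lm:shift} gives $|S|\leq2|X|\leq K|U|$ and $|V+W'|\leq2|W|\leq K|V|$. If $|U|>|S|$, keep only the $|S|$ elements $a\in U$ for which $\Pp_{b\in V}(a+b\in S)$ is largest; this does not decrease the left-hand side of \eqref{eq:sums}. Now apply Theorem \ref{thm:ap} to the Bohr set $W'$, with error $\eps/4$. For $C_0$ large, the resulting regular Bohr set $P$ has rank at most $d+D$ and width at least
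\[\theta^6\rho\cdot\frac{(\eps/4)(\theta/2)^{1/2}}{d^2D}\geq\theta^{11}\rho.\]
Averaging over $t\in P$ and using \eqref{eq:notfull} proves the claim:
\[\Pp_{a\in U,\,b\in V}(a+b\in S)\leq\E_{a\in U,\,b\in V}\mu_{a+b+P}(S)+\eps/4\leq1-\eps/4.\]

Let $\psi=\eps/4-1_{G\setminus S}$. For \emph{all} $U\subseteq X$ and $V\subseteq W$ we then have
\[\E_{a\in X,\,b\in W}\psi(a+b)1_U(a)1_V(b)\leq\theta.\]
Indeed, the left-hand side is non-positive by \eqref{eq:sums} if both relative densities are at least $\theta$, and otherwise the bound is trivial. Given $y_1,\ldots,y_q\in Y$, take
\[U=\{a\in X\mid a+y_i\in A\text{ for all }i\},\qquad V=\{b\in W\mid y_i-b\in T\text{ for all }i\}.\]
Averaging over the $y_i$, we get
\[\E_{b\in W}\ \E_{a\in X}\ \E_{y_1,\ldots,y_q\in Y}\psi(a+b)\prod_{i=1}^q1_A(a+y_i)1_T(y_i-b)\leq\theta.\]
For each fixed $b$, replace $a$ by $a-b$ and every $y_i$ by $y_i+b$. The integrand takes values in $[\eps/4-1,\eps/4]$, and $\pm b\in X_{\theta^2}\subseteq Y_{\theta^2}$. By Lemma \ref{lm:shift}, each of these $q+1$ shifts changes the average by at most $\theta$. Hence $\E_{a\in X}\psi(a)f(a)^q\leq(q+2)\theta$. Since $f\leq e^{\eps}\gamma\tau$ on $X\setminus S$, it follows that
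\[\frac{\eps}4\E_{a\in X}f(a)^q\leq(e^{\eps}\gamma\tau)^q+(q+2)\theta.\]
To finish, take $q$-th roots and use $(4/\eps)^{1/q}\leq e^{\eps}\leq3$ and $(q+2)^{1/q}\leq3$.
\end{proof}

\appendix

\section{Almost-periodicity}\label{app:ap}

We use the following special case of a theorem of Schoen and Sisask \cite[Theorem 5.4]{ss}, which builds on work of Croot and Sisask, of Chang and of Sanders. It combines \cite[Theorem 5.1 and Proposition 5.3]{ss}, both of which are also quoted in \cite{beker}.

\begin{theorem}\label{thm:ap}
Let $\eps\in(0,1)$ and $K\geq1$, and let $B\subseteq G$ be a regular Bohr set of rank $d$ and width $\rho$. Let $U,V,S\subseteq G$ be non-empty sets with $|V+B|\leq K|V|$ and $|U|\leq|S|\leq K|U|$. Then there is a regular Bohr set $P$ of rank at most $d+d'$ and width at least $\rho\eps K^{-1/2}/(d^2d')$, where $1\leq d'\ll\eps^{-2}\log^4(2K/\eps)$, such that for every $t\in P$,
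\[\bigl|\Pp_{a\in U,\,b\in V}(a+b+t\in S)-\Pp_{a\in U,\,b\in V}(a+b\in S)\bigr|\leq\eps.\]
\end{theorem}

To obtain this form, take the sets called $A,M,L,S$ in \cite{ss} to be $-V,-U,S,B$. The parameter $\eta=|M|/|L|$ there lies in $[1/K,1]$, and we have bounded each logarithmic factor in the rank by $\log(2K/\eps)$.

\section{Bohr sets}\label{app:bohr}

Our conventions are those of \cite[\S4]{ss}, where the width is called the radius.

\begin{definition}\label{def:bohr}
For a non-empty set $\Gamma$ of characters of $G$ and $\rho>0$, the \emph{Bohr set} with \emph{frequency set} $\Gamma$, \emph{rank} $d=|\Gamma|$ and \emph{width} $\rho$ is
\[B=\Bohr(\Gamma;\rho)=\{x\in G\mid|\chi(x)-1|\leq\rho\text{ for all }\chi\in\Gamma\}.\]
We regard $\Gamma$ and $\rho$ as part of the data, and write $B_\delta=\Bohr(\Gamma;\delta\rho)$. We call $B$ \emph{regular} if $\rho\leq2$ and
\[1-12d|\delta|\leq|B_{1+\delta}|/|B|\leq1+12d|\delta|\qquad\text{whenever }|\delta|\leq1/(12d).\]
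\end{definition}

Bohr sets are symmetric, contain $0$ and satisfy $B_\delta+B_{\delta'}\subseteq B_{\delta+\delta'}$; in particular $2\cdot B\subseteq B_2$. As $|G|$ is odd, $2\cdot B$ is itself the Bohr set of width $\rho$ with frequencies $x\mapsto\chi(x/2)$, $\chi\in\Gamma$. Since $(2\cdot B)_\delta=2\cdot B_\delta$, it is regular whenever $B$ is. The next two facts are standard; see \cite[\S4]{ss}.

\begin{lemma}\label{lm:bohr}
If $B$ is a Bohr set of rank $d$ and width $\rho\leq2$, then $|B|\geq(\rho/2\pi)^d|G|$, and $B_\delta$ is regular for some $\delta\in[\frac12,1]$.
\end{lemma}

\begin{definition}\label{def:narrowing}
For $\eta\in(0,\frac12]$, an \emph{$\eta$-narrowing} of a regular Bohr set $B$ is a regular Bohr set $B_\delta$ with $\eta^3\leq\delta\leq\eta^2$. One exists by Lemma \ref{lm:bohr} applied to $B_{\eta^2}$.
\end{definition}

\begin{lemma}\label{lm:shift}
Let $B$ be a regular Bohr set of rank $d$ and let $0<\eta\leq1/(12d)$. Then $|B+B_{\eta^2}|\leq(1+\eta)|B|$. Moreover, if $t\in B_{\eta^2}$ and $h\colon G\to\mathbb{R}$ takes values in an interval of length $1$, then
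\[\Bigl|\E_{x\in B}h(x+t)-\E_{x\in B}h(x)\Bigr|\leq\eta.\]
\end{lemma}

\begin{proof}
Regularity gives $|B+B_{\eta^2}|\leq|B_{1+\eta^2}|\leq(1+12d\eta^2)|B|\leq(1+\eta)|B|$. Hence the sets $(B+t)\setminus B$ and $B\setminus(B+t)$, which have the same size, each have at most $\eta|B|$ elements. The second assertion follows.
\end{proof}

\end{document}
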